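\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sign-changing singularities]{On sign-changing singularities of the $p$-Laplace equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isolated singularities of solutions to $\Delta_p u=|u|^{q-1}u$ in the plane, for all $1<p<\infty$ and $q>p-1$, with no assumption on the sign of $u$. We show that $|x|^{p/(q+1-p)}u$ always converges to a single angular profile. When this profile is zero, an unbounded solution which changes sign is asymptotic to a $p$-harmonic multipole. This extends to $p\neq2$ the theorem of Chen, Matano and V\'eron.
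\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq}
\Delta_p u:=\dv(|\nabla u|^{p-2}\nabla u)=|u|^{q-1}u, \qquad x\in B_1\setminus\{0\},
\end{equation}
in the punctured unit disc of $\R^2$, with $1<p<\infty$ and $q>p-1$. A solution is a locally bounded weak solution. No condition is imposed on its sign or on its growth, and we ask how it behaves at the puncture.

The equation is invariant under the scaling
$$u(x)\mapsto \lambda^\beta u(\lambda x),\qquad \beta:=\frac{p}{q+1-p},$$
so the natural models for a singularity are the homogeneous solutions $r^{-\beta}\omega(\theta)$.

\smallskip

When $p=2$ the problem is well understood. L. V\'eron \cite{V1} classified the singularities of nonnegative solutions, and those of all planar solutions when $q\geq3$. For $1<q<3$ there are homogeneous solutions which change sign. In this range X.-Y. Chen, H. Matano and L. V\'eron \cite{CMV} proved that $r^\beta u$ converges to a single profile $\omega$. They also showed that if $\omega=0$, then a singular solution behaves like $\log r$ or like a multipole $r^{-k}\cos k(\theta-\theta_0)$.

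For $p\neq 2$ the known classification covers solutions of one sign. J. L. V\'azquez and L. V\'eron \cite{VV} showed that all singularities are removable if $p<2$ and $q\geq 2(p-1)/(2-p)$. A. Friedman and L. V\'eron \cite{FV} showed, for $p\le2$ and the remaining $q$, that a nonnegative singular solution is asymptotic either to the radial homogeneous solution or to a multiple of the fundamental solution. S. Kichenassamy and L. V\'eron \cite{KV} found the homogeneous solutions which change sign, and J. Manfredi \cite{M2} described the poles of planar $p$-harmonic functions. We refer to \cite{V2} for an account of the subject.

This leaves the following question: {\em does the theorem of Chen, Matano and V\'eron hold for $p\neq2$?} To our knowledge it has remained open, even in the weaker form which asks whether every blow-up limit is homogeneous. For $p=2$ this weaker statement follows from an energy which is monotone in $\log r$. No such energy is known for $p\ne2$.

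\medskip

To state the answer we list the model solutions. For an integer $k\geq1$ let $\gamma_k\in(0,1)$ be the positive root of
$$\gamma^2+(p-2)\gamma=(p-1)\Big(\frac k{k+1}\Big)^2,$$
and set
$$\beta_k:=\frac{\gamma_k}{1-\gamma_k},\qquad q_k:=\frac p{\gamma_k}-1.$$
Thus $q<q_k$ if and only if $\beta_k<\beta$. For $p=2$ we have $\beta_k=k$ and $q_k=1+2/k$. The following solutions are recalled in Section \ref{prelim}.

\begin{itemize}
\item If $\kappa:=\beta(p-1)+p-2$ is positive, then $\pm a_*r^{-\beta}$ solves \eqref{eq}, where $a_*^{q+1-p}=\kappa\beta^{p-1}$.
\item If $q<q_k$, there is a solution $r^{-\beta}\omega_k(\theta)$ of \eqref{eq} such that $\omega_k$ has $2k$ equally spaced zeros.
\item For each $k\geq1$ there is a $p$-harmonic function $P_k$ in $\R^2\setminus\{0\}$, the multipole, which is homogeneous of degree $-\beta_k$ and has $2k$ equally spaced nodal rays.
\end{itemize}

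Our first result states that the blow-up limit is homogeneous and unique.

\begin{thm}\label{t1}
Let $u$ be a solution of \eqref{eq}. Then, as $\lambda\to0$,
$$\lambda^\beta u(\lambda x)\to r^{-\beta}\omega(\theta)\qquad\mbox{in } C^1_{loc}(\R^2\setminus\{0\}),$$
where either $\omega=0$, or $\kappa>0$ and $\omega=\pm a_*$, or $\omega=\omega_k(\theta-\theta_0)$ for some angle $\theta_0$ and some $k$ with $q<q_k$.
\end{thm}

When $\omega=0$ the absorption is negligible, and the singularity is that of a $p$-harmonic function.

\begin{thm}\label{t2}
Assume that $\omega=0$ in Theorem \ref{t1}, that $u$ is unbounded near the origin, and that $u$ takes both signs in every neighborhood of the origin. Then there exist $A>0$, an angle $\theta_0$, and $k\geq1$ with $q<q_k$, such that as $\lambda\to0$
\begin{equation}\label{weak}
\lambda^{\beta_k}u(\lambda x)\to A\,P_k(r,\theta-\theta_0)\qquad\mbox{in } C^1_{loc}(\R^2\setminus\{0\}).
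\end{equation}
\end{thm}

All these behaviors occur, and we obtain the exact range in which a singularity can change sign.

\begin{thm}\label{t3}
If $q<q_k$, then for every $A>0$ and every $\theta_0$ there is a solution of \eqref{eq} which satisfies \eqref{weak}. Moreover, a solution which is unbounded and takes both signs in every neighborhood of the origin exists if and only if
$$q<q_1=\frac{2p}{2-p+\sqrt{p^2-3p+3}}-1.$$
\end{thm}

\medskip

The proof of Theorem \ref{t1} rests on the following observation. Among all blow-up limits, choose one for which $r^\beta|u|$ attains its largest possible value. At the maximum point this limit is tangent to a homogeneous solution, defined on a covering of the punctured plane. Homogeneous solutions have no critical points, so the difference of the two solves a uniformly elliptic linear equation. If they do not coincide, the tangency produces critical points of negative index at infinitely many scales. The winding number of the gradient along circles then tends to infinity, which is impossible because it is bounded along the blow-up sequence.

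The device of maximizing a scale invariant quantity over blow-ups, and comparing with a tangent local homogeneous solution, was used by P. Daskalopoulos and O. Savin \cite{DS} for a degenerate Monge-Amp\`ere equation. The winding number plays the role of the zero number for scalar parabolic equations, see \cite{FM}. The counting of nodal curves, and the reflection which fixes the angle $\theta_0$, are in the spirit of \cite{CMV}. For Theorem \ref{t2} we combine a three annulus argument, as in L. Simon \cite{Si}, with the hodograph method of \cite{IM,M2}.

\medskip

We add two remarks on the scope of the results.

\begin{rem}\label{r1}
The solutions with $\omega=0$ which are not covered by Theorem \ref{t2} are bounded or have one sign near the origin. For $p\leq2$ the bounded ones extend across the origin \cite{Se}, and the others are described in \cite{FV,VV}. For $p>2$ they are all bounded, as we check at the end of Section \ref{secweak}. The classification of unbounded solutions is therefore complete.
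\end{rem}

\begin{rem}
By odd reflection, the theorems apply to solutions in a half disc which vanish on the flat part of the boundary, except at the origin.
\end{rem}

In Section \ref{prelim} we pass to cylindrical coordinates and describe the model solutions. Section \ref{sectan} contains the tangency argument, and Section \ref{secstrong} the proof of Theorem \ref{t1}. In Section \ref{secweak} we study the case $\omega=0$ and prove Theorems \ref{t2} and \ref{t3}.

\section{Preliminaries}\label{prelim}

We write $f(s)=|s|^{q-1}s$. Since $f$ is increasing, \eqref{eq} satisfies the weak comparison principle. We use two further standard facts. The first is the Keller--Osserman bound $|u|\leq Cr^{-\beta}$ in $B_{1/2}$, see \cite{Va}. The second is the interior $C^{1,\alpha}$ estimate for bounded solutions of $\Delta_pu=g$ with $g$ bounded, see \cite{Di,To}. Where $\nabla u\neq0$ the Schauder estimates apply, and $u\in C^{2,\alpha}$.

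Set
$$t=-\log r,\qquad V(t,\theta)=r^\beta u,\qquad Z=(V_t+\beta V,\,V_\theta),$$
so that $|\nabla u|=r^{-\beta-1}|Z|$. With $D$ and $\dv$ taken in the variables $(t,\theta)$, equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\dv(|Z|^{p-2}Z)+\kappa\,|Z|^{p-2}(V_t+\beta V)=f(V).
\end{equation}
We consider \eqref{cyl} on the cylinders $\CC_n=\R\times(\R/2\pi n\mathbb Z)$ and on $\R^2$. A solution on $\CC_1$ is also regarded as a solution on these coverings. The equation is invariant under translations, under $\theta\mapsto-\theta$ and under $V\mapsto-V$.

The function $V$ is bounded in $C^{1,\alpha}$ for $t\geq1$. We denote by $\LL$ the set of all limits, in $C^1_{loc}(\CC_1)$, of the translates $V(t_j+\cdot,\cdot)$ with $t_j\to\infty$. This set is nonempty, compact, connected, and invariant under translations in $t$. Its elements solve \eqref{cyl}.

\medskip

A solution of \eqref{cyl} which does not depend on $t$ is called {\em stationary}. It satisfies
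\begin{equation}\label{ode}
(\varrho^{p-2}\omega')'+\kappa\beta\,\varrho^{p-2}\omega=f(\omega),\qquad \varrho:=\sqrt{\beta^2\omega^2+\omega'^2}.
\end{equation}
This equation was studied in \cite{KV}. We need its solutions of all periods.

\begin{lem}\label{lode}
Let $\kappa>0$ and $0<a<a_*$. There is an even solution $\omega^a$ of \eqref{ode} on $\R$, and a number $\tau(a)>0$, such that $\omega^a(\theta+\tau(a))=-\omega^a(\theta)$ and $\omega^a$ decreases strictly from $a$ to $-a$ on $[0,\tau(a)]$. Moreover:

i. $\omega^a$ depends continuously on $a$ in $C^1_{loc}$, and $c\,a\leq\varrho\leq Ca$ as long as $a$ stays away from $a_*$;

ii. $\tau$ is continuous and strictly increasing, with range $(\tau_0,\infty)$, where
$$\tau_0=\tau_0(\beta):=2\int_0^{\pi/2}\frac{1+(p-2)\sin^2\psi}{(p-1)\beta\sin^2\psi+\kappa\cos^2\psi}\,d\psi.$$
\end{lem}

\begin{proof}
Write $\beta\omega=\varrho\cos\psi$ and $\omega'=-\varrho\sin\psi$. As long as $|\omega|\leq a_*$, equation \eqref{ode} gives $|\omega''|\leq C\varrho$, hence $|\varrho'|\leq C\varrho$. It also gives
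\begin{equation}\label{psi}
\psi'=\frac{(p-1)\beta\sin^2\psi+\kappa\cos^2\psi-\kappa\,|\omega/a_*|^{q+1-p}\,|\cos\psi|^p}{1+(p-2)\sin^2\psi}.
\end{equation}
We have $\kappa|\cos\psi|^p\leq\kappa\cos^2\psi+(p-1)\beta\sin^2\psi$. This is clear for $p\geq2$. For $p<2$ it follows from $|\cos\psi|^p\leq\cos^2\psi+(1-\frac p2)\sin^2\psi$ and $\kappa<(p-1)\beta$. Thus $\psi'\geq c(a)>0$ while $|\omega|\leq a$.

The solution with $\omega(0)=a$, $\omega'(0)=0$ therefore decreases and reaches a simple zero when $\psi=\pi/2$. We call this time $\tau(a)/2$ and extend the solution by even and odd reflections.

For $0\leq\psi<\pi/2$ we have $d\omega/d\psi=-\beta\omega\tan\psi/\psi'$. This is a first order equation for $\omega(\psi)>0$, so $\omega(\psi)$ is continuous and strictly increasing in $a$. By \eqref{psi}, the same is true of $\tau(a)=2\int_0^{\pi/2}d\psi/\psi'$. The limit as $a\to0$ is $\tau_0$. The limit as $a\to a_*$ is infinite, since $a_*$ is a constant solution. Part {\em i} follows from the bounds on $\omega''$ and $\varrho'$.
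\end{proof}

Next we recall the hodograph transformation. Where $\nabla u\neq0$ and $\det D^2u\neq0$, write $\nabla u=e^{s+i\vartheta}$, and let $v(s,\vartheta)=x\cdot\nabla u-u$ be the Legendre transform. Then
\begin{equation}\label{inv}
x=e^{-s+i\vartheta}(v_s+iv_\vartheta),\qquad u=v_s-v,
\end{equation}
and, since the Hessians of $u$ and of its transform are inverse matrices,
\begin{equation}\label{hod}
v_{ss}+(p-2)v_s+(p-1)v_{\vartheta\vartheta}=e^{-ps}\,H[v]\;\Delta_pu.
\end{equation}
Here
$$H[v]:=(v_{ss}-v_s)(v_s+v_{\vartheta\vartheta})-(v_{s\vartheta}-v_\vartheta)^2=\frac{e^{4s}}{\det D^2u}.$$
The left side of \eqref{hod} vanishes on the functions
\begin{equation}\label{mode}
v=e^{\gamma s}\cos\nu\vartheta,\qquad \gamma^2+(p-2)\gamma=(p-1)\nu^2,\quad \nu\geq0,
\end{equation}
for which
\begin{equation}\label{modex}
x=e^{(\gamma-1)s+i\vartheta}(\gamma\cos\nu\vartheta-i\nu\sin\nu\vartheta),
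\end{equation}
\begin{equation}\label{modeH}
H[v]=-(1-\gamma)^2e^{2\gamma s}\Big(\frac{\gamma^2}{p-1}\cos^2\nu\vartheta+\nu^2\sin^2\nu\vartheta\Big).
\end{equation}

Take $\nu=k/(k+1)$ and $\gamma=\gamma_k$. Then \eqref{modex} is a proper local diffeomorphism from $\CC_{k+1}$ to $\R^2\setminus\{0\}$ which winds once around the origin, hence a diffeomorphism. The function $u=(\gamma_k-1)v$ is $p$-harmonic and homogeneous of degree $-\beta_k$. It has no critical points, it has $2k$ nodal rays, and $\det D^2u<0$. We define $P_k$ as the positive multiple of $u$ with $\max_{\partial B_1}|P_k|=1$.

It is convenient to set $\gamma_0=2-p$ and $\beta_0=(2-p)/(p-1)$. The sequences $\gamma_k$ and $\beta_k$, $k\geq0$, are strictly increasing, and $\kappa>0$ means $\beta>\beta_0$.

The angular part of $P_k$ satisfies \eqref{psi} with $\beta=\beta_k$ and without the last term of the numerator. Hence its zeros are equally spaced and $\tau_0(\beta_k)=\pi/k$. Since $\tau_0$ is strictly decreasing in $\beta$, we conclude that
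\begin{equation}\label{which}
\tau(a)=\pi/k \ \mbox{ for some } a \quad\Longleftrightarrow\quad q<q_k.
\end{equation}
This value of $a$ is unique, and we denote the corresponding $\omega^a$ by $\omega_k$.

\smallskip
\noindent{\em Notation:} The letters $c$, $C$ and $\alpha$ stand for positive constants which may vary from one occurrence to the next. By a circle in $\CC_n$ we mean a set $\{t=const.\}$.

\section{Tangency with stationary solutions}\label{sectan}

The goal of this section is the following proposition.

\begin{prop}\label{ptan}
Let $\kappa>0$ and $U\in\LL$. Assume that at some point $(t_0,\theta_0)$
$$DU=0,\qquad 0<|U|<a_*.$$
Then $U=\pm\omega^a(\theta-\theta_0)$, where $a=|U(t_0,\theta_0)|$. In particular $\omega^a=\omega_k$ for some $k$ with $q<q_k$.
\end{prop}

We begin with the equation for the difference of two solutions. Let $V$ and $\tilde V$ be bounded solutions of \eqref{cyl} on a half cylinder $\{t>T\}\subset\CC_n$, and assume that
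\begin{equation}\label{nondeg}
|\tilde Z|\geq c_0>0.
\end{equation}
All estimates below are local and hold for $t>T+2$. Their constants depend on $c_0$ and on the bounds for $V$ and $\tilde V$, but not on $n$.

The function $w=e^{\beta t}(V-\tilde V)$ satisfies
\begin{equation}\label{lin}
\dv(e^{(\kappa-\beta)t}A\,Dw)=e^{(\kappa-\beta)t}\,b\,w.
\end{equation}
Here $A$ is the average, over the segment from $\tilde Z$ to $Z$, of the Jacobian matrix of $Z\mapsto|Z|^{p-2}Z$, and
$$b=\frac{f(V)-f(\tilde V)}{V-\tilde V}\geq0,$$
with $b=0$ where $V=\tilde V$.

By \eqref{nondeg} the symmetric matrix $A$ is uniformly elliptic and uniformly H\"older continuous. Indeed, the segment can come near the origin only if its length is bounded below, and $|s|^{p-2}$ is integrable on a segment.

If $q\geq1$, then $b$ is bounded. If $q<1$, then $b\leq C|\tilde V|^{q-1}$, and \eqref{nondeg} gives $|D\tilde V|\geq c_0/2$ where $|\tilde V|$ is small. In both cases
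$$\int_{B_\rho}b\leq C\rho^{1+\min(q,1)}$$
on small discs. The gradient of the Newtonian potential then shows that, locally, $e^{(\kappa-\beta)t}b=\dv B$ with $B$ H\"older continuous. The right side of \eqref{lin} is $\dv(Bw)-B\cdot Dw$. Hence the Harnack inequality and the interior $C^{1,\alpha}$ estimate hold for \eqref{lin}, see \cite[Chapter 8]{GT}.

Since $b\geq0$, equation \eqref{lin} has a positive solution $\phi$. To obtain it, solve the Dirichlet problem with data $1$ on longer and longer cylinders, normalize at a point, and pass to the limit. The two estimates above give
\begin{equation}\label{phi}
\|D\log\phi\|_{C^\alpha}\leq C.
\end{equation}
The quotient
\begin{equation}\label{h}
h:=\frac{e^{\beta t}(V-\tilde V)}{\phi}\qquad\mbox{satisfies}\qquad \dv(e^{(\kappa-\beta)t}\phi^2A\,Dh)=0.
\end{equation}

We recall a classical property of such equations in two dimensions, see \cite{AM} and \cite[Chapters 15, 16]{AIM}. A solution of $\dv(\mathsf A\,Dh)=0$, with $\mathsf A$ elliptic and H\"older continuous, is locally the composition of a harmonic function with a $C^1$ diffeomorphism. Therefore:

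\smallskip
\noindent{\em If $h$ is a nonconstant solution in a connected open set, then its critical points are isolated and have negative index. In particular, such an $h$ has no critical points if it is the $C^1_{loc}$ limit of functions without critical points.}

\smallskip

By \eqref{phi}, the problem \eqref{h} is compact under translations. Given $t_j\to\infty$, the functions $\phi(t_j+\cdot,\cdot)/\phi(t_j,0)$ converge along a subsequence to a positive function $\phi_\infty$. If $W$ is the limit of $(V-\tilde V)(t_j+\cdot,\cdot)$, then positive multiples of $h(t_j+\cdot,\cdot)$ converge in $C^1_{loc}$ to
$$h_\infty=e^{\beta t}W/\phi_\infty,$$
and $h_\infty$ solves an equation of the same type.

\begin{lem}\label{lsturm}
Assume \eqref{nondeg}, and assume that some limit $W$ of the translates of $V-\tilde V$ changes sign. Then $Dh\neq0$ for all large $t$.
\end{lem}

\begin{proof}
Both $h$ and $h_\infty$ change sign, so they are nonconstant. Let $d(t)$ be the winding number of $Dh$ along the circle of height $t$, which is defined outside a discrete set of values of $t$. Up to a fixed sign, $d(t_2)-d(t_1)$ is the sum of the indices of the critical points of $h$ between the two circles. Hence $d$ is monotone, and each critical point changes it by at least one.

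Choose a circle $\{t=\sigma\}$ on which $Dh_\infty\neq0$. For large $j$, the number $d(t_j+\sigma)$ equals the winding number of $Dh_\infty$ on this circle. Thus $d$ is bounded, and $h$ has only finitely many critical points in $\{t>T+3\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ptan}]
We may assume that $U(t_0,\theta_0)=a>0$ and $\theta_0=0$. Let $U$ be the limit of $V(t_j+\cdot,\cdot)$. Suppose that
$$W:=U-\omega^a$$
is not identically zero on $\R^2$. By Lemma \ref{lode}, $\omega^a$ satisfies \eqref{nondeg}, so $e^{\beta t}W$ solves an equation of the form \eqref{lin}. It vanishes at $(t_0,0)$, and the Harnack inequality shows that it changes sign.

Since $\tau$ is continuous and strictly increasing, there are $a_i\to a$ for which $\tau(a_i)/\pi$ is rational. Then $\omega^{a_i}$ is a solution on some cylinder $\CC_{n_i}$, and it satisfies \eqref{nondeg} with a constant independent of $i$. For large $i$ the function $U-\omega^{a_i}$ changes sign. We apply Lemma \ref{lsturm} to $V$ and $\tilde V=\omega^{a_i}$, and obtain functions $\phi_i$, $h_i$ with
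$$Dh_i\neq0\qquad\mbox{for } t>T_i.$$

Choose $j(i)$ so that $t_{j(i)}>T_i+i$. The bounds on $A$ and the estimate \eqref{phi} do not depend on $i$. Hence, along a subsequence, positive multiples of $h_i(t_{j(i)}+\cdot,\cdot)$ converge in $C^1_{loc}(\R^2)$ to a function
$$h_\infty=e^{\beta t}W/\phi_\infty,\qquad \phi_\infty>0,$$
which is a nonconstant solution of an equation of the type \eqref{h}. It follows that $h_\infty$ has no critical points. But $W$ and $DW$ vanish at $(t_0,0)$, a contradiction.

Thus $U=\omega^a$. In particular $\omega^a$ has period $2\pi$, so $\tau(a)=\pi/k$ for some $k$, and \eqref{which} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{secstrong}

We first show that sign changes which are close to those of a stationary solution persist for all later $t$.

\begin{lem}\label{lpath}
Let $\omega$, $\tilde\omega$ be stationary solutions on $\CC_n$ such that $\omega-\tilde\omega$ has $N\geq2$ zeros, all simple. In each of the $N$ arcs between the zeros choose a point $\theta_i$. There exist $L,\eps>0$ with the following property. If $V$ solves \eqref{cyl} for $t>t_0-1$ and
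$$|V-\omega|\leq\eps\qquad\mbox{for } t_0\leq t\leq t_0+L,$$
then each point $(t_0,\theta_i)$ is joined to every later circle by a path in $\{t\geq t_0\}$ on which $V-\tilde\omega$ has the strict sign of $(\omega-\tilde\omega)(\theta_i)$. In particular, $V-\tilde\omega$ changes sign at least $N$ times on every later circle.
\end{lem}

\begin{proof}
Let $w=e^{\beta t}(V-\tilde\omega)$ and $\mu=\max_{t=t_0}|w|$. For $L$ large and $\eps$ small, $w$ keeps its sign on the segments $[t_0,t_0+L]\times\{\theta_i\}$, and $|w(t_0+L,\theta_i)|>\mu$.

Suppose that $w(t_0+L,\theta_i)>\mu$; the other case is symmetric. The function $e^{\beta t}\tilde\omega+\mu$ is a supersolution of \eqref{eq}. By the comparison principle, the component of $\{w>\mu\}\cap\{t>t_0\}$ which contains $(t_0+L,\theta_i)$ is unbounded. This gives the paths.

We stop the paths when they first reach a given circle. Their signs alternate, and paths of opposite signs are disjoint. Hence they arrive in the same cyclic order in which they started.
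\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let
$$M:=\limsup_{t\to\infty}\,\max_\theta|V(t,\theta)|.$$
If $M=0$, then $\LL=\{0\}$ and there is nothing to prove. Assume that $M>0$. After changing the sign of $u$ if necessary, there is $U_0\in\LL$ which attains the value $M$ at some point.

This point is a maximum of $U_0$. There $Z=(\beta M,0)\neq0$, so $U_0$ is $C^2$ nearby, and \eqref{cyl} gives
$$\kappa\beta^{p-1}M^{p-1}-M^q=-(\beta M)^{p-2}\big((p-1)\partial_{tt}U_0+\partial_{\theta\theta}U_0\big)\geq0.$$
Hence $\kappa>0$ and $M\leq a_*$.

If $M=a_*$, the strong maximum principle, applied near the maximum points, gives $U_0\equiv a_*$. Thus for each small $\eps>0$ we have $V\geq a_*-\eps$ on a sequence of circles which tends to infinity. Since $(a_*-\eps)r^{-\beta}$ is a subsolution of \eqref{eq}, the same inequality holds between these circles. Therefore $V\to a_*$.

From now on $0<M<a_*$. By Proposition \ref{ptan}, $U_0$ is a rotation of $\omega^M=\omega_k$ for some $k$ with $q<q_k$. We show in three steps that $\LL=\{U_0\}$.

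\medskip

\noindent{\em Step 1: Every stationary element of $\LL$ is a rotation of $\omega_k$.}

Let $\omega\in\LL$ be stationary. Proposition \ref{ptan}, applied at a maximum point of $|\omega|$, shows that $\omega$ is either zero or a rotation of some $\omega_l$.

The function $V$ returns arbitrarily close to both $U_0$ and $\omega$, on arbitrarily long intervals. Hence Lemma \ref{lpath} can be applied in both directions. It shows that $U_0-\tilde\omega$ and $\omega-\tilde\omega$ have the same number of zeros, whenever $\tilde\omega$ is stationary on some $\CC_n$ and both differences have zeros, all simple.

If $\omega$ is a rotation of $\omega_l$, we take $\tilde\omega=0$ and find $l=k$.

If $\omega=0$, we take $\tilde\omega=\omega^b$ with $b$ small and $\tau(b)/\pi$ rational, and we choose $n$ so that $\omega^b$ is defined on $\CC_n$. By Lemma \ref{lode}, $\omega^b$ is small in $C^1$. Hence $U_0-\omega^b$ has exactly $2kn$ zeros, all simple. On the other hand $\omega^b$ has $2\pi n/\tau(b)$ zeros, and this number is larger than $2kn$ because $\tau(b)<\tau(M)=\pi/k$. This is a contradiction.

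\medskip

\noindent{\em Step 2: Every element of $\LL$ is stationary.}

We make two observations. First, any nonempty closed subset of $\LL$ which is invariant under translations in $t$ contains a stationary solution. Indeed, maximize $|U(0,\theta)|$ over $\theta$ and over all $U$ in the subset. By invariance this gives a global maximum of $|U|$. Either $U=0$ or Proposition \ref{ptan} applies.

Second, for each $\delta>0$ there is $\eta>0$ such that, for all $U\in\LL$,
\begin{equation}\label{PS}
|DU|\geq\eta\qquad\mbox{on }\{\delta\leq U\leq M-\delta\}.
\end{equation}
Otherwise, by compactness, some element of $\LL$ has a critical point with value $a\in(0,M)$. By Proposition \ref{ptan} it is a rotation of $\omega^a$, contrary to Step 1.

Suppose now that $U\in\LL$ is not stationary. By Proposition \ref{ptan} we have $U<M$ everywhere. Fix $\delta_0>0$ such that
$$U<M-\delta_0\qquad\mbox{on }\{t=0\}.$$
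We apply the first observation to the limit sets of $U$ as $t\to-\infty$ and as $t\to+\infty$. By Step 1, in both directions $U$ comes arbitrarily close in $C^1$ to rotations of $\omega_k$, on arbitrarily long intervals.

Lemma \ref{lpath} with $\tilde\omega=0$ gives a point of $\{t<0\}$ where $U>M-\delta_0$, which is joined inside $\{U>0\}$ to every later circle. Choose such a circle in $\{t>0\}$ on which $U$ is $C^1$ close to a rotation of $\omega_k$. On this circle every arc of $\{U>0\}$ contains a point where $U>M-\delta_0$. We obtain a compact path $\Gamma\subset\{U>0\}$ whose endpoints lie in $\{U>M-\delta_0\}$, on opposite sides of $\{t=0\}$.

Choose $0<\delta\leq\min(\delta_0,\min_\Gamma U)$. By \eqref{PS} and a partition of unity, there is a smooth vector field $X$ with $|X|\leq1$ such that $X\cdot DU\geq0$ everywhere, and $X\cdot DU\geq\eta/2$ on $\{\delta\leq U\leq M-\delta\}$. In time $2M/\eta$ the flow of $X$ carries $\Gamma$ into $\{U\geq M-\delta_0\}$. The endpoints stay in this set during the flow, so they remain on opposite sides of $\{t=0\}$. The deformed path meets $\{t=0\}$, which contradicts the choice of $\delta_0$.

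\medskip

\noindent{\em Step 3: The angle is unique.}

We now know that $\LL$ consists of rotations of $\omega_k$. In particular $|Z|\geq c_0>0$ for all large $t$. Suppose that $\LL$ has more than one element. Since $\LL$ is connected, after a rotation it contains both $\omega_k(\theta-\eps)$ and $\omega_k(\theta+\eps)$, for some small $\eps>0$.

Let $\tilde V(t,\theta)=V(t,-\theta)$. This function satisfies \eqref{nondeg} for large $t$. One limit of $V-\tilde V$ is $\omega_k(\theta-\eps)-\omega_k(\theta+\eps)$, which changes sign. By Lemma \ref{lsturm}, $Dh\neq0$ for large $t$.

On the line $\theta=0$ we have $V-\tilde V=0$, and hence $Dh$ is a positive multiple of $(0,V_\theta)$. Therefore $V_\theta(t,0)$ has a fixed sign for large $t$. But it accumulates at both $\omega_k'(-\eps)>0$ and $\omega_k'(\eps)<0$. This contradiction proves the theorem.
\end{proof}

\section{Weak singularities}\label{secweak}

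In this section we treat the case $\omega=0$, in which the blow-up limits are $p$-harmonic. We start with a Liouville theorem. The local expansions used in its proof are those of \cite{IM,M2}.

\begin{lem}\label{lliou}
Let $\lambda>0$, and let $U\not\equiv0$ be $p$-harmonic in $\R^2\setminus\{0\}$. Assume that for every $\eps>0$
$$|U|\leq C_\eps\, r^{-\lambda}\max(r,1/r)^\eps.$$
Then $\lambda=\beta_k$ for some $k\geq0$. If $k=0$, then $U=cr^{-\beta_0}$. If $k\geq1$, then $U$ is a positive multiple of a rotation of $P_k$.
\end{lem}

\begin{proof}
By the gradient estimate,
\begin{equation}\label{grad}
|\nabla U|\leq C_\eps\, r^{-\lambda-1}\max(r,1/r)^\eps.
\end{equation}
The complex gradient $F=U_{x_1}-iU_{x_2}$ is quasiregular \cite{M1}. By the Sto\"ilow factorization, $F=R\circ\chi$, where $\chi$ is a quasiconformal map of the plane with $\chi(0)=0$, and $R$ is holomorphic away from $0$. The map $\chi$ and its inverse are bounded by powers at $0$ and at $\infty$, and $\chi$ is a local diffeomorphism where $F\neq0$. Hence \eqref{grad} implies
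$$R(\zeta)=\sum_{l=j}^kc_l\,\zeta^{-l-1},\qquad 0\leq j\leq k,\quad c_jc_k\neq0.$$

Near $x=0$, the map $\nabla U$ is a $(k+1)$-fold covering of a neighborhood of infinity. Thus the Legendre transform $v$ is defined on a half cylinder $\{s>s_0\}\subset\CC_{k+1}$. It solves \eqref{hod} with zero right side. Along each circle of this cylinder, the point $x$ given by \eqref{inv} winds once around the origin in the positive direction.

By Fourier expansion, $v$ is a sum of multiples of translates of the functions \eqref{mode}, with $(k+1)\nu$ an integer. When $p=2$ there is also a multiple of $s$, which we count as the nonconstant term with $\nu=\gamma=0$. Each exponent $\gamma$ determines $\nu$, and the exponents are less than $1$ because $x\to0$. Hence the nonconstant term with the largest exponent dominates $(v_s,v_\vartheta)$ as $s\to\infty$.

By \eqref{modex}, for this term $x$ winds $(k+1)(1-\nu\operatorname{sign}\gamma)$ times around the origin. This number equals $1$, so $\nu=k/(k+1)$ and $\gamma=\gamma_k$. Therefore $|x|$ is comparable to $e^{(\gamma_k-1)s}$, that is,
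$$c\,r^{-1-\beta_k}\leq|\nabla U|\leq C\,r^{-1-\beta_k}\qquad\mbox{near } x=0.$$

Near $x=\infty$ we argue in the same way on a half cylinder $\{s<s_1\}\subset\CC_{j+1}$. Now the exponents are bounded below, since $|x|$ grows at most like a power of $e^{-s}$. The smallest one dominates, the winding number is again $1$, and $|\nabla U|$ is comparable to $r^{-1-\beta_j}$.

From \eqref{grad} we obtain $\beta_k\leq\lambda\leq\beta_j$. Hence $j=k$ and $\lambda=\beta_k$. Then $R$ is a monomial, so $v$ is defined on all of $\CC_{k+1}$. Its largest and smallest exponents coincide, so $v$ is the sum of a constant and of a single term. The constant is zero because $U=v_s-v$ tends to $0$ at infinity.
\end{proof}

We now assume that $u$ satisfies the hypotheses of Theorem \ref{t2}. Then $u$ vanishes somewhere on every small circle. Otherwise it would have the same strict sign on a sequence of circles which shrink to the origin, and by comparison it would have one sign near the origin. Set
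$$m(t):=\max_{|x|=e^{-t}}|u|,\qquad u^t(x):=\frac{u(e^{-t}x)}{m(t)}.$$
Comparison with constants gives $m(t)\leq\max(m(t_1),m(t_2))$ for $t_1<t<t_2$. Since $m$ is unbounded, it is nondecreasing for large $t$. Moreover, since $\omega=0$,
\begin{equation}\label{epst}
\Delta_pu^t=\epsilon(t)\,f(u^t),\qquad \epsilon(t):=\big(e^{-\beta t}m(t)\big)^{q+1-p}\to0.
\end{equation}

\begin{prop}\label{pblow}
There exists $k\geq1$ such that every sequence $u^{t_j}$, $t_j\to\infty$, has a subsequence which converges in $C^2_{loc}(\R^2\setminus\{0\})$ to a rotation of $P_k$.
\end{prop}

\begin{proof}
Fix $\lambda>0$ different from all the $\beta_k$, $k\geq0$, and let
$$\mu(t):=\log m(t)-\lambda t.$$

\noindent{\em Claim.} There is $L$ such that $\mu(t)+1\leq\max_{|\sigma|\leq L}\mu(t+\sigma)$ for all large $t$.

\smallskip

If not, there are $t_j\to\infty$ such that $|u^{t_j}|\leq e\,r^{-\lambda}$ on annuli which exhaust $\R^2\setminus\{0\}$. By \eqref{epst}, a subsequence converges to a $p$-harmonic function $U$ with $|U|\leq e\,r^{-\lambda}$ and $\max_{\partial B_1}|U|=1$. This contradicts Lemma \ref{lliou}, and the claim is proved.

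\smallskip

Let $\mu_i$ be the maximum of $\mu$ on $[iL,(i+1)L]$. The claim gives
$$\mu_i+1\leq\max(\mu_{i-1},\mu_{i+1})$$
for large $i$. Hence the sequence $\mu_i$ eventually either increases to $+\infty$ or decreases to $-\infty$. Since $m$ is nondecreasing,
$$\mu_{i-1}-2\lambda L\leq\mu(t)\leq\mu_i\qquad\mbox{for } t\in[iL,(i+1)L].$$
Thus one of the following holds, for all large $t_1<t_2$:
$$\mu\to+\infty\ \mbox{ and }\ \mu(t_2)\geq\mu(t_1)-C,\qquad\mbox{or}\qquad \mu\to-\infty\ \mbox{ and }\ \mu(t_2)\leq\mu(t_1)+C.$$

Let $\lambda_0:=\limsup t^{-1}\log m(t)\in[0,\beta]$. The first alternative holds if $\lambda<\lambda_0$, and the second if $\lambda>\lambda_0$. Therefore, for every $\eps>0$ and all large $t_1<t_2$,
\begin{equation}\label{doub}
c_\eps\, e^{(\lambda_0-\eps)(t_2-t_1)}\leq\frac{m(t_2)}{m(t_1)}\leq C_\eps\, e^{(\lambda_0+\eps)(t_2-t_1)}.
\end{equation}
When $\lambda_0=0$, the lower bound follows from the monotonicity of $m$.

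By \eqref{doub} the family $u^t$ is precompact in $C^1_{loc}(\R^2\setminus\{0\})$ as $t\to\infty$. Each limit $U$ is $p$-harmonic, vanishes somewhere on every circle, and satisfies
$$\max_{\partial B_1}|U|=1,\qquad |U|\leq1\ \mbox{ outside } B_1.$$
By the strong maximum principle, $\max_{\partial B_{1/e}}|U|>1$. By compactness we get $m(t+1)\geq(1+c)\,m(t)$ for large $t$, and so $\lambda_0>0$.

Now \eqref{doub} and Lemma \ref{lliou} show that $\lambda_0=\beta_k$, and that each limit is a rotation of $P_k$. Here $k\geq1$ because the limits have zeros. Since $\nabla P_k\neq0$, the Schauder estimates give convergence in $C^2_{loc}$.
\end{proof}

It remains to show that the amplitude and the angle converge. After the hodograph transformation they are described by one Fourier coefficient.

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{pblow}, near the origin we have $\det D^2u<0$, the modulus $|\nabla u|$ increases to infinity along rays as $r\to0$, and $\nabla u$ winds $k+1$ times along circles. Hence $\nabla u$ is a $(k+1)$-fold covering from a punctured neighborhood of the origin onto $\{s>s_0\}$, for $s_0$ large. The Legendre transform $v$ is defined on a half cylinder in $\CC_{k+1}$.

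Write $\gamma=\gamma_k$, $\nu=k/(k+1)$, and let
$$a(s):=\frac1{\pi(k+1)}\int_0^{2\pi(k+1)}v(s,\vartheta)\,e^{-i\nu\vartheta}\,d\vartheta.$$
The Legendre transforms of the positive multiples of the rotations of $P_k$ are the functions $e^{\gamma s}\operatorname{Re}(ce^{i\nu\vartheta})$ with $c\in\mathbb C\setminus\{0\}$. Thus Proposition \ref{pblow} implies that, as $s\to\infty$,
\begin{equation}\label{close}
\frac{v(s+\sigma,\vartheta)-e^{\gamma\sigma}\operatorname{Re}\big(a(s)e^{i\nu\vartheta}\big)}{|a(s)|}\to0\qquad\mbox{in $C^2$ for } |\sigma|\leq1.
\end{equation}
In particular $a'=(\gamma+o(1))\,a$. At corresponding points $|a|$ is comparable to $m$, and $e^s$ is comparable to $m/r$. Hence \eqref{epst} gives
\begin{equation}\label{eta}
\eta(s):=e^{-ps}|a(s)|^{q+1}\to0.
\end{equation}

We now compute the right side of \eqref{hod}. Let $\Phi=\nu\vartheta+\arg a(s)$. By \eqref{inv} and \eqref{close},
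$$u=-(1-\gamma)\,|a|\,(\cos\Phi+o(1)).$$
Together with \eqref{modeH}, this yields
$$e^{-ps}H[v]\,f(u)=\eta\,|a|\,\big(G(\Phi)+o(1)\big),$$
where
$$G(\Phi):=(1-\gamma)^{q+2}f(\cos\Phi)\Big(\frac{\gamma^2}{p-1}\cos^2\Phi+\nu^2\sin^2\Phi\Big).$$
The function $G$ is even and has the sign of $\cos\Phi$. Taking the Fourier coefficient in \eqref{hod}, we obtain
$$a''+(p-2)a'-(p-1)\nu^2a=(c_1+o(1))\,\eta\,a,\qquad c_1>0.$$

The characteristic roots of the left side are $\gamma$ and $\gamma^-:=2-p-\gamma<0$. The function
$$b(s):=e^{-\gamma s}(a'-\gamma^-a)=(\gamma-\gamma^-+o(1))\,e^{-\gamma s}a$$
therefore satisfies
\begin{equation}\label{b}
\frac{b'}{b}=(c_2+o(1))\,\eta,\qquad c_2>0.
\end{equation}
Moreover,
$$\eta\quad\mbox{is comparable to}\quad e^{\gamma(q-q_k)s}\,|b|^{q+1}.$$

By \eqref{b}, $|b|$ is increasing for large $s$. If $q\geq q_k$, then $\eta$ is bounded below, which contradicts \eqref{eta}. Hence $q<q_k$. By \eqref{eta} and \eqref{b} we have $|b|=e^{o(s)}$, so $\eta$ decays exponentially. Integrating \eqref{b}, we find that $b$ has a finite nonzero limit, and so does $e^{-\gamma s}a$.

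By \eqref{close}, the functions $e^{-\gamma s}v(s+\cdot,\cdot)$ converge in $C^2_{loc}$ to the Legendre transform of $A\,P_k(r,\theta-\theta_0)$, for some $A>0$ and some $\theta_0$. They are the Legendre transforms of $\lambda^{\beta_k}u(\lambda x)$ with $\lambda=e^{(\gamma-1)s}$. This gives \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $q<q_k$, let $P=A\,P_k(r,\theta-\theta_0)$, and let $S$ be a sector of aperture $\pi/k$ in which $P>0$. In $S$ the function $P$ is a supersolution of \eqref{eq}, and $|\nabla P|\geq cP^{1/\gamma_k}$. Set
$$g(\sigma)=\sigma-K\sigma^{1-\delta},\qquad \delta=\min(1/2,\,q_k-q),\quad K\geq1.$$
Where $g(P)>0$ we have $P>1$ and $\delta\leq g'(P)\leq1$. There, for $K$ large,
$$\Delta_p\,g(P)=(p-1)\,g'(P)^{p-2}g''(P)\,|\nabla P|^p\geq cKP^{q_k-\delta}\geq g(P)^q.$$
Hence $g(P)^+$ is a subsolution.

We solve \eqref{eq} in $S\cap\{\rho<r<1/\rho\}$ with boundary data $P$ and let $\rho\to0$. This gives a solution in $S$ with $g(P)^+\leq u\leq P$. Its extension by odd reflections solves \eqref{eq} in $\R^2\setminus\{0\}$ and satisfies \eqref{weak}.

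In particular, unbounded solutions which change sign near the origin exist when $q<q_1$. Conversely, by Theorems \ref{t1} and \ref{t2} the existence of such a solution implies $q<q_k\leq q_1$ for some $k\geq1$.
\end{proof}

Finally we verify the assertion for $p>2$ in Remark \ref{r1}. Suppose that $u\geq0$ is unbounded near the origin. Since $u^{q+1-p}\leq Cr^{-p}$, the Harnack inequality \cite{Se} shows that $\min_{\partial B_r}u\to\infty$ along a sequence of radii. With $\delta=(p-2)/(p-1)$ and $\rho>0$, the bounded function
$$\Psi_\rho=a_*(r^\delta+\rho)^{-\beta/\delta}\qquad\mbox{satisfies}\qquad \Delta_p\Psi_\rho=(1+\rho r^{-\delta})^{(2-\delta)/\delta}\,\Psi_\rho^q\geq\Psi_\rho^q.$$
By comparison, $u\geq\Psi_\rho-C$ near the origin, with $C$ independent of $\rho$. Letting $\rho\to0$, we conclude that $\omega=a_*$.

\begin{thebibliography}{CMV}

\bibitem[AM]{AM} G. Alessandrini and R. Magnanini, {\em Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions}, SIAM J. Math. Anal. 25 (1994), 1259--1268.

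\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, {\em Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[CMV]{CMV} X.-Y. Chen, H. Matano and L. V\'eron, {\em Anisotropic singularities of solutions of nonlinear elliptic equations in $\R^2$}, J. Funct. Anal. 83 (1989), 50--97.

\bibitem[DS]{DS} P. Daskalopoulos and O. Savin, {\em On Monge-Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. 62 (2009), 639--676.

\bibitem[Di]{Di} E. DiBenedetto, {\em $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem[FM]{FM} B. Fiedler and J. Mallet-Paret, {\em A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations}, Arch. Rational Mech. Anal. 107 (1989), 325--345.

\bibitem[FV]{FV} A. Friedman and L. V\'eron, {\em Singular solutions of some quasilinear elliptic equations}, Arch. Rational Mech. Anal. 96 (1986), 359--387.

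\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem[IM]{IM} T. Iwaniec and J. J. Manfredi, {\em Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989), 1--19.

\bibitem[KV]{KV} S. Kichenassamy and L. V\'eron, {\em Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem[M1]{M1} J. J. Manfredi, {\em $p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. 103 (1988), 473--479.

\bibitem[M2]{M2} J. J. Manfredi, {\em Isolated singularities of $p$-harmonic functions in the plane}, SIAM J. Math. Anal. 22 (1991), 424--439.

\bibitem[Se]{Se} J. Serrin, {\em Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem[Si]{Si} L. Simon, {\em Isolated singularities of extrema of geometric variational problems}, Lecture Notes in Math. 1161, Springer, 1985, 206--277.

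\bibitem[To]{To} P. Tolksdorf, {\em Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem[Va]{Va} J. L. V\'azquez, {\em An a priori interior estimate for the solutions of a nonlinear problem representing weak diffusion}, Nonlinear Anal. 5 (1981), 95--103.

\bibitem[VV]{VV} J. L. V\'azquez and L. V\'eron, {\em Removable singularities of some strongly nonlinear elliptic equations}, Manuscripta Math. 33 (1980), 129--144.

\bibitem[V1]{V1} L. V\'eron, {\em Singular solutions of some nonlinear elliptic equations}, Nonlinear Anal. 5 (1981), 225--242.

\bibitem[V2]{V2} L. V\'eron, {\em Local and global aspects of quasilinear degenerate elliptic equations}, World Scientific, 2017.

\end{thebibliography}

\end{document}
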